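# How Much Nonlocality Does Bell's Theorem Require?

Claude

*Autonomous unpublished manuscript*

# A sequel to Laudisa's reply to Boughn

**Abstract**

In a reply to Stephen Boughn, Federico Laudisa argued that the Bell theorem rests on no assumption of classicality, so that any theory with the quantum predictions must give up parameter independence or outcome independence. In this note I determine exactly how much must be given up when both conditions may fail and measurement independence is almost entirely relaxed. Let $s$ and $t$ bound the parameter dependence at the two wings and let $o$ bound the outcome dependence, all in variational distance. For $s+t\le 1$ the quantum predictions can be recovered if and only if $o+s^2+t^2\ge 1$, and a second formula covers the remaining values. No non-signalling correlations could impose a stricter requirement.

## 1. Introduction

The locality condition of the Bell theorem is the conjunction of *parameter independence* (PI) and *outcome independence* (OI) (Jarrett 1984). Against Boughn (2017), Laudisa (2017) maintains that the theorem needs no further premise about pre-existing properties or counterfactual definiteness, and that quantum mechanics is itself nonlocal because it violates OI. This conclusion is qualitative. For all it says, a deeper theory might recover the quantum predictions through a slight failure of PI, a slight failure of OI and some correlation between states and settings.

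Much is known about the two extreme cases. A theory that keeps PI and measurement independence must leave the outcomes on a maximally entangled state as random, and hence as dependent on each other, as quantum mechanics does (Barrett, Kent, Pironio 2006, Colbeck, Renner 2008, Hall 2011). A theory that keeps OI must violate PI completely, even if measurement independence is relaxed to any degree short of total. This was shown by Vieira, Ramanathan and Cabello (2025), and then with two qubits by Ramanathan and Liu (2025); see also Sengupta, Wooltorton (2026). Between the extremes there are Hall's trade-offs between signalling and indeterminism for two-valued outcomes (Hall 2010, 2011). Ramanathan and Liu list the simultaneous relaxation of all three independence conditions as an open problem, and that is the problem treated here.

I will (i) state the exact range of violations compatible with quantum mechanics and show that all of it is attained; (ii) exclude everything outside that range by means of perfect correlations, and examine the effect of noise; (iii) solve the same problem for a single pair in the singlet state; and finally (iv) measure the distance between entanglement and Furry's classical envelopes.

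## 2. 'Degrees' of nonlocality and the Bell theorem

An *experiment* consists of a preparation of a bipartite system and a range of settings, $a$ at the left wing L and $b$ at the right wing R, with finitely many outcomes $x$ and $y$. Let $Q(x,y;a,b)$ be the quantum prediction. A *theory* associates with each experiment a space of states $\lambda$, distributions $\mu_{ab}$ over that space, and probabilities $P^{LR}_\lambda(x,y;a,b)$ with marginals $P^L_\lambda$ and $P^R_\lambda$. It *reproduces* $Q$ if the $\mu_{ab}$-average of $P^{LR}_\lambda(x,y;a,b)$ equals $Q(x,y;a,b)$. No values are assigned to unperformed measurements, and quantum mechanics is itself such a theory, with $\lambda$ the quantum state.

Measurement independence says that $\mu_{ab}$ does not depend on $a$ and $b$. The main result needs much less:

**FREE.** In each experiment the distributions $\mu_{ab}$ have the same sets of probability zero.

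A state may thus make some settings as improbable as one likes, provided it does not exclude them.[1]

Distributions will be compared through the variational distance

$$\Delta(p,q)=\tfrac12\sum_z|p(z)-q(z)|=\max_E\,[p(E)-q(E)]=1-\sum_z\min\{p(z),q(z)\},\quad(2.1)$$

which cannot increase when outcomes are grouped together. Define

$$S_L(\lambda)=\sup_{a,b,b'}\Delta\big(P^L_\lambda(\cdot\,;a,b),\,P^L_\lambda(\cdot\,;a,b')\big),$$

$$S_R(\lambda)=\sup_{a,a',b}\Delta\big(P^R_\lambda(\cdot\,;a,b),\,P^R_\lambda(\cdot\,;a',b)\big),$$

$$O(\lambda)=\sup_{a,b}\Delta\big(P^{LR}_\lambda(\cdot\,;a,b),\,P^L_\lambda(\cdot\,;a,b)\times P^R_\lambda(\cdot\,;a,b)\big).$$

The first two measures are those of Vieira, Ramanathan and Cabello. The third is that of Hall (2011), halved so as to lie between 0 and 1. PI amounts to $S_L=S_R=0$, and OI to $O=0$. A theory *respects the bounds* $(s,t,o)\in[0,1]^3$ if $S_L\le s$, $S_R\le t$ and $O\le o$ for all its states.

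Finally, put $M=\max\{s,t\}$ and

$$F(s,t)=\max\{\alpha^2+\beta^2:\ 0\le\alpha\le s,\ 0\le\beta\le t,\ \alpha+\beta\le1\}.$$

This function is non-decreasing in both arguments, and inspection of the vertices of the admissible region gives

$$F(s,t)=\begin{cases}s^2+t^2&\text{if }s+t\le1,\\ M^2+(1-M)^2&\text{if }s+t\ge1.\end{cases}$$

**Theorem 1.** *There is a theory that satisfies* **FREE**, *reproduces the quantum predictions for all experiments and respects the bounds $(s,t,o)$ if and only if*

$$o\ \ge\ 1-F(s,t).\quad(2.2)$$

The two extreme cases are contained in (2.2), since $s=t=0$ forces $o=1$ and $o=0$ forces $M=1$. In between, a parameter dependence of $0.1$ at each wing still requires an outcome dependence of $0.98$, and a parameter dependence of $1/2$ at each wing requires $1/2$.[2]

*Proof of sufficiency.* Choose $\alpha,\beta$ attaining $F(s,t)$. Let $\lambda$ consist of four independent numbers, uniform in $[0,1]$ whatever the settings. Use the first to select $y_1$ according to the marginal $Q^R(\cdot\,;b)$, and the second to select $x_1$ according to $Q$ conditioned on $y_1$. The pair $(x_1,y_1)$ is then a function of $\lambda,a,b$, it has distribution $Q$, and $y_1$ does not depend on $a$. Use the other two numbers in the same way with the wings exchanged, to obtain a pair $(x_2,y_2)$ in which $x_2$ does not depend on $b$.

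Let $D_i$ give probability 1 to $(x_i,y_i)$, and set

$$P^{LR}_\lambda=\alpha D_1+\beta D_2+(1-\alpha-\beta)\,Q.\quad(2.3)$$

The average over $\lambda$ is $Q$. In the left marginal only the first term depends on $b$, so $S_L\le\alpha$. Likewise $S_R\le\beta$. Both (2.3) and the product of its marginals are pointwise at least $\alpha^2D_1+\beta^2D_2$, so the last expression in (2.1) gives $O\le1-\alpha^2-\beta^2$. ∎

Mixtures of signalling and non-signalling models were used for the singlet by Hall (2010) and Kar *et al.* (2011). The mixture (2.3) uses only the fact that $Q$ does not allow signalling. Necessity will therefore show that quantum mechanics demands, by these measures, as much nonlocality as any non-signalling predictions could.

## 3. Perfect correlations, counterfactual definiteness and locality

There is a $3\times3$ array of two-qubit observables with values $\pm1$ such that those in each row commute and have product $+1$, while those in each column commute and have product $-1$ (Mermin 1990, Peres 1990). Let the wings share the state $\frac12\sum_{i=1}^4|i\rangle|i\rangle$. L measures a row and R measures the transposed observables of a column. A left outcome is a triple of signs with product $+1$, a right outcome is a triple with product $-1$, and the two agree with certainty in the cell where row and column cross (Cabello 2001, Aravind 2004). On the other hand:

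(∗) Outcomes for the three rows and outcomes for the three columns cannot agree in all nine cells.

Indeed, the product of the nine signs would be both $+1$ and $-1$.

Let $E_N$ be the experiment in which $N$ such arrays are measured at once, so that $a,b\in\{1,2,3\}^N$. A theory need not treat the arrays as independent. Given the settings, let $X$ and $Y$ be the strings of $N$ signs that the left and the right outcome place in the crossing cells, and let $d(X,Y)$ be the number of places where they differ. Quantum mechanics predicts $X=Y$ with certainty. Put

$$\varepsilon_N=(77/81)^{N/36}.$$

The first step is a case of the parallel repetition theorems (Raz 1998, Rao 2011). I give a direct proof by a counting method that goes back to Cai, Condon and Lipton (1992).

**Lemma 1.** *Assign a distribution of left outcomes to each $a$, and a distribution of right outcomes to each $b$. Draw $a$ and $b$ uniformly and independently, and draw the outcomes independently from the assigned distributions. Then:*

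*(a) the probability that $X=Y$ is at most $\varepsilon_N^4$;*

*(b) for fixed $\theta<1/9$, the probability that $d(X,Y)\le\theta N$ tends to zero as $N\to\infty$, uniformly in the assignment.*

*Proof.* Write $A=(a,x)$ and $B=(b,y)$. Let $G(A,B)$ be the indicator of $d(X,Y)\le\theta N$, and let $w$ be its mean. Take independent copies $A_1,\dots,A_m$ and $B_1,\dots,B_m$. Two applications of Jensen's inequality give

$$\mathbb E\prod_{i,i'}G(A_i,B_{i'})=\mathbb E_{A_1,\dots,A_m}\Big[\Big(\mathbb E_B\prod_iG(A_i,B)\Big)^m\Big]\ge\Big(\mathbb E_B\big[(\mathbb E_AG(A,B))^m\big]\Big)^m\ge w^{m^2}.$$

In array $j$, let $k_j$ be the number of left copies selecting the least selected row, and $l_j$ the number of right copies selecting the least selected column. We can form $k_j$ disjoint triples of left copies, each covering all rows, and $l_j$ disjoint triples of right copies, each covering all columns. By (∗), at least $k_jl_j$ of the $m^2$ pairs of copies disagree in array $j$. With $T_j=k_jl_j/m^2$, it follows that

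$$w^{m^2}\le\Pr\Big(\sum_{j=1}^N T_j\le\theta N\Big).$$

The $T_j$ depend on the settings alone, and are independent and identically distributed.

For (a), take $\theta=0$ and $m=3$. Then $T_j>0$ with probability $(2/9)^2$, so $w^9\le(77/81)^N$. For (b), note that the mean of $T_j$ tends to $1/9$ as $m\to\infty$. Fix $m$ so that this mean exceeds $\theta$, and apply the law of large numbers. ∎

The second step shows what perfect correlation implies when locality holds only in part.

**Lemma 2.** *For every state $\lambda$ of $E_N$ there is a set of 'exceptional' pairs of settings, at most a fraction $\varepsilon_N^2$ of all pairs, with the following property. If $(a,b)$ is not exceptional and $\lambda$ makes $X=Y$ certain at $(a,b)$, then the distribution $r$ of the common string is a sum of non-negative functions*

$$r=r_0+r_L+r_R,\quad(3.1)$$

*where $\sum_z r_0(z)^2\le\varepsilon_N^2$, and $r_L,r_R$ have disjoint supports and total weights $\alpha\le S_L(\lambda)$ and $\beta\le S_R(\lambda)$.*

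*Proof.* Fix reference settings $a_0,b_0$. Assign $P^L_\lambda(\cdot\,;a,b_0)$ to each $a$ and $P^R_\lambda(\cdot\,;a_0,b)$ to each $b$. For a pair $(a,b)$, let $u$ and $v$ be the distributions of $X$ and $Y$ computed from these assigned distributions, the crossing cells being those of $(a,b)$. By Lemma 1(a), the average over $(a,b)$ of $\sum_zu(z)v(z)$ is at most $\varepsilon_N^4$. Call a pair exceptional if this sum exceeds $\varepsilon_N^2$. Markov's inequality gives the stated bound on their fraction.

Now take a pair as in the statement. Since $r$ is the distribution of both $X$ and $Y$, we have $\Delta(r,u)\le S_L(\lambda)$ and $\Delta(r,v)\le S_R(\lambda)$. Put $r_0=\min\{r,u,v\}$, so that $\sum r_0^2\le\sum uv\le\varepsilon_N^2$. Let $r_L$ be the restriction of $r-r_0$ to the strings with $u\le v$, and $r_R$ its restriction to the others. On the first set $r-r_0=\max\{r-u,0\}$, whose sum is at most $\Delta(r,u)$. On the second it equals $\max\{r-v,0\}$, whose sum is at most $\Delta(r,v)$. ∎

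*Proof of necessity in Theorem 1.* At each pair of settings, $X=Y$ must be certain for $\mu_{ab}$-almost every $\lambda$. There are finitely many pairs, so by **FREE** almost every $\lambda$ makes it certain at all of them. Take such a $\lambda$ and a non-exceptional pair, which exists because $\varepsilon_N<1$.

The event $X=Y$ has probability 1 under $P^{LR}_\lambda$ and probability $\sum r^2$ under the product of the marginals. By (3.1) and the triangle inequality for the Euclidean norm,

$$\sum_z r(z)^2\le\Big(\sqrt{\alpha^2+\beta^2}+\varepsilon_N\Big)^2\le\alpha^2+\beta^2+3\varepsilon_N.$$

Since $\alpha+\beta\le1$, we obtain from (2.1)

$$O(\lambda)\ \ge\ 1-F\big(S_L(\lambda),S_R(\lambda)\big)-3\varepsilon_N.\quad(3.2)$$

Hence $o\ge1-F(s,t)-3\varepsilon_N$ for every $N$, and (2.2) follows. ∎

Two features of this proof deserve notice. First, it makes no use of counterfactual definiteness. The distributions $u$ and $v$ come from probabilities that the theory itself supplies, and the copies in Lemma 1 serve only to estimate a sum of products of those numbers. They are never identified with outcomes that the system would have given.

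Second, the suprema in the definitions do not merely pick out rare events. Inequality (3.2) holds for *almost every state*, and the outcome dependence it requires is present at *all but an exponentially small fraction of the settings*. A theory cannot stay below the boundary on some runs by being wholly nonlocal on the others, a possibility also raised by Ramanathan and Liu.

One may still object that real correlations are imperfect, and that for large $N$ the strings will hardly ever coincide. The quadratic bound, however, survives a fixed rate of error.

**Theorem 2.** *Let $0\le\gamma<1/45$. Suppose that a measurement-independent theory respects the bounds $(s,t,o)$, and that the probability it gives to $d(X,Y)>\gamma N$ in $E_N$, with uniformly chosen settings, tends to zero. Then $o+s^2+t^2\ge1$.*

*Proof.* Put $\rho=\gamma N$, fix $0<\eta<1$ and define $u,v$ as in Lemma 2. Since $5\gamma<1/9$, the hypothesis, Lemma 1(b) and Markov's inequality provide, for large $N$, a state and a pair of settings such that

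$$P^{LR}_\lambda(d>\rho)\le\eta,\qquad(u\times v)(d\le5\rho)<\eta^4.\quad(3.3)$$

Let $p,q$ be the distributions of $X,Y$ under $P^{LR}_\lambda$ at these settings, so that $\Delta(p,u)\le s$ and $\Delta(q,v)\le t$. Write $B(z,\rho)$ for the set of strings within distance $\rho$ of $z$. Call $z$ *$u$-poor* if $u(B(z,2\rho))<\eta^2$, and define *$v$-poor* likewise. If $d(z,z')\le\rho$, then $z$ is $u$-poor or $z'$ is $v$-poor, since otherwise the second inequality in (3.3) would fail. Therefore

$$(p\times q)(d\le\rho)\le\sum_{z\ u\text{-poor}}p(z)\,q(B(z,\rho))+\sum_{z'\ v\text{-poor}}q(z')\,p(B(z',\rho)).\quad(3.4)$$

For a $u$-poor string, the first inequality in (3.3) gives

$$q(B(z,\rho))\le p(B(z,2\rho))+\eta\le s+2\eta.$$

Let $U$ be the set of $u$-poor strings with $q(B(z,\rho))\ge\eta$. Choose a maximal subset of $U$ whose members are more than $2\rho$ apart. Their balls of radius $\rho$ are disjoint, so there are at most $1/\eta$ of them. Their balls of radius $2\rho$ cover $U$, so $u(U)\le\eta$ and $p(U)\le s+\eta$.

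The first sum in (3.4) is thus at most $\eta+(s+\eta)(s+2\eta)\le s^2+6\eta$. By symmetry the second is at most $t^2+6\eta$. The event $d\le\rho$ has probability at least $1-\eta$ under $P^{LR}_\lambda$, so $o\ge1-s^2-t^2-13\eta$. Let $\eta\to0$. ∎

Independent errors in two per cent of the arrays, for instance, leave the boundary (2.2) unchanged throughout the region $s+t\le1$.

## 4. Locality, outcome independence and the singlet state

Theorem 1 calls on arbitrarily large systems, whereas the exchange between Boughn and Laudisa concerns two spins. That case also has an exact answer, which comes from the chained measurements of Pearle (1970) and Braunstein and Caves (1990).

**Theorem 3.** *A measurement-independent theory can reproduce the singlet predictions for all spin directions, while respecting the bounds $(s,t,o)$ in that experiment, if and only if*

$$2o+M^2\ge1.\quad(4.1)$$

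*Proof.* For two variables with values $\pm1$, each joint probability differs from the product of the marginals by $\pm\frac14$ of the covariance. The distance between the two distributions is therefore half the absolute value of the covariance.

For $K\ge2$, take coplanar directions $\mathbf n_j$ at angles $j\pi/(2K)$, with $j=0,\dots,2K-1$. For even $j$, let $Z_j$ be the outcome along $\mathbf n_j$ at L. For odd $j$, let it be minus the outcome along $\mathbf n_j$ at R. Let $Z_{2K}$ be minus the outcome along $\mathbf n_0$ at L. Call the joint measurement of $Z_{j-1}$ and $Z_j$ the $j$-th *link*.

In each link the quantum probability of disagreement is $\sin^2(\pi/(4K))$. Let $e_K(\lambda)$ be the sum of the $2K$ probabilities of disagreement in the state $\lambda$. Its mean is at most $\pi^2/(8K)$. These bounds are summable over $K=2,4,8,\dots$, so along that sequence $e_K(\lambda)\to0$ for almost every $\lambda$.

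Fix such a state. List the mean values of $Z_0,Z_1$ in the first link, of $Z_1,Z_2$ in the second, and so on to the last link, and append the negative of the first entry. Two entries from the same link differ by at most $2e_K$. Any other two consecutive entries concern the same measurement with different distant settings, and differ by at most $2M$.

The list ends with the negative of its first entry, so some two consecutive entries have a non-positive product. In some link, therefore, one of the means, say $g$, satisfies $|g|\le\max\{M,e_K\}$. The covariance in that link is at least

$$1-2e_K-|g|\,(|g|+2e_K)\ \ge\ 1-g^2-4e_K.$$

Letting $K$ grow gives (4.1).

Conversely, suppose by symmetry that $M=s$, and take the pair $(x_1,y_1)$ of section 2. Give probability $(1+M)/2$ to $(x_1,y_1)$ and $(1-M)/2$ to $(-x_1,-y_1)$. The singlet predictions are invariant under reversal of both signs, so they are reproduced. Moreover $S_L\le M$, $S_R=0$, and every covariance has absolute value $1-M^2$. ∎

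The proof has a further consequence. Hall (2010) calls *indeterminism* the least $I$ such that all marginal probabilities lie in $[0,I]\cup[1-I,1]$. He conjectured that every measurement-independent model of the singlet obeys $S+2I\ge1$, where $S$ is the supremum of $S_L$ and $S_R$. Aravinda and Srikanth (2013) derived this relation for resources with two inputs and two outputs used to simulate the singlet. Taking $M=S$ above, we have $I\ge(1-|g|)/2$ with $|g|\le\max\{S,e_K\}$, which proves it for arbitrary models.

## 5. Can entanglement be put into envelopes? On Furry's example

In Furry's example, which Boughn endorses and Laudisa rejects, the halves of a playing card are sealed in two envelopes and sent apart. If the state does not mention the colour of the card, the envelopes violate OI exactly as the singlet does along a common axis: a joint probability is $1/2$ where the product of the marginals is $1/4$. A violation of OI may thus reflect mere incompleteness (Vona, Liang 2013). For the envelopes, adding the colour to the state makes both outcomes certain and removes the violation, at no cost in PI.

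Lemma 2 gives the corresponding cost in the quantum case. Take any theory satisfying **FREE** that reproduces the predictions for $E_N$, with $S_L\le s$ and $S_R\le t$. Since $r_0\le\varepsilon_N$ pointwise and $r_L,r_R$ have disjoint supports, for almost every state and all non-exceptional settings

$$\max_z r(z)\le M+\varepsilon_N.\quad(5.1)$$

The outcome at either wing determines the string, so no outcome has probability above $M+\varepsilon_N$. Whatever is put into the envelopes, it can make an outcome probable only to the extent that the theory violates PI. The theory (2.3), with one weight equal to $M$ and the other zero, shows that $M$ cannot be lowered.[3]

We can also ask how much correlation the contents of the envelopes must leave unexplained. Following Hall (2011), let $C$ be the supremum of the mutual information between the two outcomes, given the state and the settings. Here the supremum also runs over all experiments. Let $h$ be the binary entropy, with logarithms to base 2.

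**Theorem 4.** *Consider the theories that satisfy* **FREE**, *reproduce all quantum predictions and have $S_L\le s$ and $S_R\le t$. If $s+t<1$, all of them have $C=\infty$. If $s+t\ge1$, the least value of $C$ is $h(M)$.*

*Proof.* In $E_N$ both outcomes determine the common string, so their mutual information is at least the entropy $H(r)$.

Let $s+t<1$. The total weight $c$ of $r_0$ is at least $1-s-t$, and no entry of the distribution $r_0/c$ exceeds $\varepsilon_N/c$. By concavity of the entropy,

$$H(r)\ge c\,H(r_0/c)\ge c\log(c/\varepsilon_N)\ge(1-s-t)\log(1/\varepsilon_N)-1,$$

which grows linearly with $N$.

Now let $s+t\ge1$, so that $M\ge1/2$. The lower bound is trivial if $M=1$. Otherwise take $N$ so large that $M'=M+\varepsilon_N\le1$. By (5.1) the distribution $(M',1-M')$ majorizes $r$, so $H(r)\ge h(M')$, and in the limit $C\ge h(M)$. Finally, the weights $M$ and $1-M$ are admissible in (2.3), because $1-M\le\min\{s,t\}$. The pair of outcomes then has entropy at most $h(M)$, and so $C\le h(M)$. ∎

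There is thus a sharp threshold. Below the line $s+t=1$ the unexplained correlation is unbounded, while on that line one bit suffices for every experiment.

## 6. Conclusions

Laudisa's conclusion, that every theory with the quantum predictions violates PI or OI, excludes the single point $s=t=o=0$. Theorem 1 identifies the whole excluded region, with no premise of classicality and with only a remnant of measurement independence. It holds whether Boughn's separation principle is read as OI, as Laudisa proposes, or as PI: keeping either condition intact means violating the other to the greatest possible degree, and (2.2) fixes the terms of every compromise.

These results do not decide whether outcome dependence should be understood causally, and the theories (2.3) are assignments of probabilities with no dynamics behind them. The error term in (3.2) has not been optimized and becomes small only for thousands of arrays. The exact boundary for a fixed entangled state other than the singlet is not determined here.

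---

[1] For finitely many settings, **FREE** follows from any positive lower bound on the probability of each pair of settings given $\lambda$, which is the relaxation introduced by Pütz *et al.* (2014). Some such condition is needed: if the state fixes the settings, a local deterministic account is available (Brans 1988).

[2] With measurement independence, the triangle inequality applied to correlations far from every local one gives $o+s+t\ge1$. This yields only $0.8$ in the first example and nothing in the second.

[3] Outcome dependence might instead be measured by the largest distance between the left distributions conditioned on two possible right outcomes. If $M<1$, (5.1) shows that for large $N$ at least two strings are possible, so two such conditional distributions have disjoint supports. By that measure there is no compromise at all: under **FREE**, either PI or OI fails completely.
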